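# A short proof of discrete conjugacy and local optimality over root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwamasa proved that the discrete Fenchel–Legendre transform is a bijection between integral L-convex functions on the vertices of a Euclidean Coxeter complex and integral M-convex functions on the root lattice. We give a short proof that uses only textbook convexity. It needs no Coxeter theory and no submodular functions, and it works for any finite spanning set of lattice vectors in place of the roots. We also give a short proof of the companion theorem that local optimality implies global optimality.

## 1. Introduction

### Previous work

Murota proved the conjugacy of integral L- and M-convex functions on the integer lattice [M, Theorem 8.12]. This is the case of type A. Fujishige [F] studied conjugates of functions built from integral bisubmodular polyhedra. Danilov and Koshevoy [DK] constructed dual classes of discrete convex sets from unimodular systems of vectors. Ardila, Castillo, Eur and Postnikov [ACEP] described polyhedra with edges along roots by Coxeter submodular functions.

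Iwamasa [I] defined L- and M-convex functions over root systems. His main theorem is their conjugacy [I, Theorem 6.11]. It is stated for the classical types, and he notes that it holds for all irreducible root systems [I, Remark 5.1]. He also proved that local minima are global [I, Theorems 6.5 and 6.10]. The M-convex case rests on a description of tangent cones [I, Proposition 6.8]; see [I′] for earlier work in type B. I know of no other proofs of these theorems in this generality.

### What is new

**Conjugacy.** As in [I], we pass to convex extensions, where conjugation exchanges minimizer sets and subdifferentials. The real issue is to show that the conjugate is again locally polyhedral and is determined by its discrete values. The proof in [I] uses:

- convex subcomplexes of spherical and Euclidean Coxeter complexes, marks, and Lovász extensions (Section 4.2);
- spherical submodular functions and an integrality criterion for them (5.14, 5.17(1));
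- results on faces and infinite unions of L- and M-convex polyhedra (5.8, 5.11, 5.19, 5.20);
- a compactness argument and results on domains and unique extensions (5.26, 5.28, 6.2, 6.6).

We replace all of this by one observation. *Polyhedra with normals in a fixed finite set and with integer right-hand sides meet a given polytope in only finitely many ways.* It follows that local polyhedrality is automatic (Lemma 3). The definitions of the two classes then become a single condition on a conjugate pair. No root-system axiom is used, so the theorem holds more generally.

**Local optimality.** The proof of the tangent-cone description in [I, Section 6.4] contracts submodular functions along simplices and then works through Dynkin diagrams and lists of positive roots. We replace it by a rounding rule and two parity checks (Proposition 4).

No result of [I] is used below. Section 3 is the whole proof of conjugacy and does not depend on Section 4.

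## 2. Definitions and statements

Let $V$ be a finite-dimensional real vector space, let $Q\subset V^*$ be a lattice of full rank, and let $\Phi\subset Q\setminus\{0\}$ be a finite set spanning $V^*$. Let $X\subset V$ be the set of vertices of the hyperplane arrangement
$$\{x:\alpha(x)=k\},\qquad \alpha\in\Phi,\ k\in\mathbb Z.$$
Two points of $X$ are *neighbours* if they lie in a common closed face of this arrangement. In [I], $\Phi$ is a root system, $Q$ is its root lattice, and the arrangement is the Euclidean Coxeter complex.

We write $h_P$ for the support function of a set $P$, and $T_pP=\operatorname{cl}\operatorname{cone}(P-p)$ for its tangent cone at $p$. A *root cone* is a cone generated by a subset of $\Phi$.

A *cell* of a proper convex function $H$ is a nonempty set $\operatorname{argmin}(H-\ell)$ with $\ell$ linear. Thus $H$ is affine on each cell. The function $H$ is *locally polyhedral* if its restriction to every polytope has a polyhedral epigraph.

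For a finite set $\Omega$ of linear forms, an *$\Omega$-polyhedron* is a nonempty set
$$\{z:\omega(z)\le b_\omega\ \text{ for all }\omega\in\Omega\},\qquad b_\omega\in\mathbb Z\cup\{+\infty\}.$$

The following definitions are those of [I]. We shorten "integral L-convex polyhedron" to "L-polyhedron", and likewise for M.

**Polyhedra.** An *L-polyhedron* is a $\Phi$-polyhedron in $V$. An *M-polyhedron* is a nonempty closed convex set $P\subset V^*$ such that all its tangent cones are root cones and $P=\operatorname{conv}(P\cap Q)$.

**Sublinear functions.** A function on $V^*$ is *integral M-sublinear* if it has the form
$$p\mapsto\inf\Big\{\sum\mu_\alpha b_\alpha:\ \mu_\alpha\ge0,\ \sum\mu_\alpha\alpha=p\Big\},\tag{1}$$
where $(b_\alpha)_{\alpha\in\Phi}$ defines an L-polyhedron and the sums run over the $\alpha$ with $b_\alpha<\infty$.

A proper polyhedral sublinear function $\sigma$ on $V$ is *integral L-sublinear* if

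1. every cell of $\sigma$ is the polar of a root cone, and
2. $\sigma=h_B$ on $\operatorname{dom}\sigma$ for some finite $B\subset Q$.

**Discrete functions.** An *L-convex function* is the restriction $F|_X$ of a proper locally polyhedral convex function $F$ on $V$ whose cells are L-polyhedra. Let $\mathscr L$ be the class of those $F$ for which, in addition, every directional derivative $F'(x;\cdot)$ with $x\in\operatorname{dom}F$ is integral L-sublinear. The *integral L-convex functions* are the restrictions $F|_X$ with $F\in\mathscr L$.

Replacing $V,X$ and L by $V^*,Q$ and M defines *M-convex functions*, the class $\mathscr M$, and *integral M-convex functions*.

For functions $f$ on $X$ and $g$ on $Q$, the discrete conjugates are
$$f^\bullet(p)=\sup_{x\in X}\big(\langle p,x\rangle-f(x)\big)\quad(p\in Q),\qquad g^\bullet(x)=\sup_{p\in Q}\big(\langle p,x\rangle-g(p)\big)\quad(x\in X).$$

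**Theorem A (conjugacy).** *Let $(\Phi,Q)$ be arbitrary. If $f$ is integral L-convex, then $f^\bullet$ is integral M-convex and $f^{\bullet\bullet}=f$. If $g$ is integral M-convex, then $g^\bullet$ is integral L-convex and $g^{\bullet\bullet}=g$.*

**Theorem B (local optimality).**

(a) *Let $(\Phi,Q)$ be arbitrary and let $f$ be L-convex. A point $x\in\operatorname{dom}f$ minimizes $f$ if and only if $f(x)\le f(y)$ for every neighbour $y$ of $x$.*

(b) *Let $\Phi$ be a root system whose irreducible components are classical, let $Q$ be its root lattice, and let $g$ be M-convex. A point $p\in\operatorname{dom}g$ minimizes $g$ if and only if $g(p)\le g(p+\alpha)$ for every $\alpha\in\Phi$.*

For the exceptional types, (b) is left open in [I], and we do not settle it.

### Standard facts

We use linear programming duality and the Farkas–Minkowski–Weyl theorems [S, Chapters 7–8]. In particular, a cone is generated by finitely many vectors of $Q$ if and only if it is cut out by finitely many inequalities $\omega\le0$ with $\omega$ integer-valued on $Q$. We also use the following facts from [R].

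- **(F1)** If $H$ is closed, proper and convex, then so is its conjugate $H^*$. Moreover $H^{**}=H$ and $\partial H(z)=\operatorname{argmin}(H^*-z)$. So the cells of $H^*$ are exactly the nonempty subdifferentials of $H$. [R, Theorems 12.2 and 23.5]
- **(F2)** A proper convex function $H$ has a subgradient at every point of the relative interior $\operatorname{ri}\operatorname{dom}H$. That is, its cells cover $\operatorname{ri}\operatorname{dom}H$. [R, Theorem 23.4]
- **(F3)** A proper locally polyhedral convex function $H$ is closed. For $z\in\operatorname{dom}H$, the set $\partial H(z)$ is a nonempty polyhedron with support function $H'(z;\cdot)$. [R, Theorem 23.10, applied on a cube centred at $z$]

## 3. Proof of the conjugacy theorem

By definition, an L-polyhedron has an integral description by inequalities, and an M-polyhedron is the convex hull of its discrete points. We first check that each also has the other property.

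**Lemma 1.**

(a) *Every L-polyhedron $D$ equals $\operatorname{conv}(D\cap X)$.*

(b) *There is a finite set $\Omega$ of linear forms on $V^*$, integer-valued on $Q$, such that*
$$P=\{z:\omega(z)\le h_P(\omega)\ \text{ for all }\omega\in\Omega\}\tag{2}$$
*for every nonempty closed convex set $P$ whose tangent cones are root cones. In particular, every M-polyhedron is an $\Omega$-polyhedron.*

*Proof.* (a) The smallest closed face of the arrangement containing a point $z$ is
$$S(z)=\{y:\lfloor\alpha(z)\rfloor\le\alpha(y)\le\lceil\alpha(z)\rceil\ \text{ for all }\alpha\in\Phi\}.$$
Since $\Phi$ spans, this is a polytope, and its vertices lie in $X$. If $z\in D$, then $S(z)\subset D$, because the bounds defining $D$ are integers.

(b) There are finitely many root cones. Each is cut out by finitely many inequalities $\omega\le0$ with $\omega$ integer-valued on $Q$. Let $\Omega$ consist of all these forms.

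Let $z\notin P$, and let $p$ be the point of $P$ nearest to $z$ in some Euclidean metric. Then $z-p\notin T_pP$. So some $\omega\in\Omega$ is nonpositive on $T_pP$ and positive on $z-p$. This gives $h_P(\omega)=\omega(p)<\omega(z)$, which proves (2). If also $P=\operatorname{conv}(P\cap Q)$, then each $h_P(\omega)$ is a supremum of integers. ∎

Next we translate the conditions on directional derivatives. This is the routine polarity recorded in [I, Theorems 5.4 and 5.12].

**Lemma 2.** *Let $D\subset V$ and $P\subset V^*$ be nonempty polyhedra.*

(a) *$h_D$ is integral M-sublinear if and only if $D$ is an L-polyhedron.*

(b) *$h_P$ is integral L-sublinear if and only if $P$ is an M-polyhedron.*

*Proof.* (a) By linear programming duality, (1) is the support function of the L-polyhedron defined by $(b_\alpha)$. A closed convex set is determined by its support function.

(b) By (F1), applied to the indicator function of $P$, the cells of $h_P$ are the normal cones of $P$. These are the polars of its tangent cones. So condition 1 says exactly that all tangent cones of $P$ are root cones. Assume that this holds.

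Let $R$ be the recession cone of $P$. By (2), it is cut out by forms from $\Omega$. Hence it is generated by lattice vectors, and $R=\operatorname{conv}(R\cap Q)$. The function $h_R$ is $0$ on $\operatorname{dom}h_P$ and $+\infty$ elsewhere. So condition 2 says that $h_P=h_B+h_R$, that is,
$$P=\operatorname{conv}B+R\quad\text{for some finite }B\subset Q.\tag{3}$$
If (3) holds, then $P=\operatorname{conv}(B+(R\cap Q))$, so $P=\operatorname{conv}(P\cap Q)$.

Conversely, suppose $P=\operatorname{conv}(P\cap Q)$. Write $P=\operatorname{conv}A+R$ with $A$ finite, and choose a finite $B\subset P\cap Q$ with $A\subset\operatorname{conv}B$. Then (3) holds. ∎

The next lemma is the key step.

**Lemma 3.** *Let $\Omega$ be any finite set of linear forms, and let $H$ be a proper convex function whose cells are $\Omega$-polyhedra. Then for every polytope $K$, finitely many cells cover $K\cap\operatorname{dom}H$. Moreover, $H$ is locally polyhedral.*

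*Proof.* Enlarging $K$, we may assume that it contains a point $a\in\operatorname{ri}\operatorname{dom}H$.

Each $\omega\in\Omega$ is bounded on $K$. So only finitely many different sets $K\cap\{\omega\le b\}$ arise as $b$ runs over $\mathbb Z$. Hence the nonempty intersections of cells with $K$ form a finite list of polytopes $K_1,\dots,K_r$.

Let $z\in K\cap\operatorname{dom}H$. For $0\le t<1$, the point $(1-t)a+tz$ lies in $K\cap\operatorname{ri}\operatorname{dom}H$, and so in $\bigcup K_i$ by (F2). This finite union is closed, so it contains $z$. Therefore $K\cap\operatorname{dom}H=\bigcup K_i$.

The function $H$ is convex, and it is affine on each $K_i$. So the epigraph of $H|_K$ is the sum of the upward ray and the convex hull of the points $(v,H(v))$, where $v$ runs over the vertices of the $K_i$. This is a polyhedron. ∎

**Proof of Theorem A.** Let $F$ on $V$ and $G$ on $V^*$ be closed proper convex functions conjugate to each other. Consider the condition
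$$\text{the cells of }F\text{ are L-polyhedra, and the cells of }G\text{ are M-polyhedra.}\tag{$*$}$$

By (F1), the cells of $G$ are the nonempty subdifferentials of $F$. So by (F3) and Lemma 2, $F\in\mathscr L$ if and only if $F$ is locally polyhedral and $(*)$ holds. In the same way, $G\in\mathscr M$ if and only if $G$ is locally polyhedral and $(*)$ holds. By Lemmas 1(b) and 3, condition $(*)$ already makes both functions locally polyhedral. Hence
$$F\in\mathscr L\iff(*)\iff G\in\mathscr M.\tag{4}$$

Assume $(*)$ and fix $p\in Q$. By Lemma 3, each $z\in\operatorname{dom}F$ lies in a cell $C$. The function $p-F$ is affine on $C$, and $C=\operatorname{conv}(C\cap X)$ by Lemma 1(a). So $p-F$ is at least as large at some point of $C\cap X$ as it is at $z$. Thus
$$G(p)=\sup_V\,(p-F)=\sup_X\,(p-F).$$
The same argument applies with the roles exchanged, since each cell of $G$ is the convex hull of its points in $Q$. Therefore
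$$(F|_X)^\bullet=G|_Q,\qquad (G|_Q)^\bullet=F|_X.\tag{5}$$

Given $f=F|_X$ with $F\in\mathscr L$, take $G=F^*$. Given $g=G|_Q$ with $G\in\mathscr M$, take $F=G^*$. In both cases, (4) and (5) give the theorem. ∎

## 4. Proof of local optimality

The following is the statement of [I, Proposition 6.8].

**Proposition 4.** *Let $\Phi$ be a root system whose irreducible components are classical, and let $Q$ be its root lattice. If $P$ is an M-polyhedron and $p\in P\cap Q$, then*
$$T_pP=\operatorname{cone}\{\alpha\in\Phi:p+\alpha\in P\}.$$

*Proof.* Translate so that $p=0$. After a linear isomorphism, $\Phi\subset\mathbb Z^N$, and each component occupies its own block of coordinates in one of the standard forms (with $i\ne j$)
$$\mathrm A:\ e_i-e_j,\qquad \mathrm B:\ \pm e_i\pm e_j,\ \pm e_i,\qquad \mathrm C:\ \pm e_i\pm e_j,\ \pm2e_i,\qquad \mathrm D:\ \pm e_i\pm e_j.$$
Call the vectors $\pm e_i$ *unit vectors*, and the elements of $\{0,\pm1\}^N$ *sign vectors*. We need two preliminary observations.

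**Rounding.** For a root $\alpha$, the inequality $y\cdot\alpha\le0$ has the form $\pm y_i\le\pm y_j$ or $\pm y_i\le0$. It is preserved when one odd nondecreasing function is applied to all coordinates. In particular, it passes from $y$ to the sign vectors $y^t$ of the usual level-set decomposition
$$y=\int_0^\infty y^t\,dt,\qquad y^t_i=\operatorname{sgn}(y_i)\,\mathbf 1_{|y_i|>t}.$$
So if $y$ is nonpositive on a root cone and positive at a point $z$, the same holds for some $y^t$. Thus sign vectors cut out every root cone. The proof of Lemma 1(b), carried out in $\mathbb R^N$, now gives
$$P=\{z\in\mathbb R^N:\omega\cdot z\le b_\omega\text{ for all sign vectors }\omega\},\qquad b_\omega\in\mathbb Z\cup\{+\infty\}.$$
This yields the rounding rule
$$m\in P,\quad d\in T_mP,\quad\|d\|_1\le1,\quad m+d\in\mathbb Z^N\quad\Longrightarrow\quad m+d\in P.\tag{6}$$
Indeed, if $\omega\cdot m=b_\omega$, then $\omega\cdot d\le0$. Otherwise, $\omega\cdot(m+d)$ is an integer smaller than $b_\omega+1$.

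**Two-sided directions.** For $m\in P$, put $U_m=T_mP\cap(-T_mP)$. This subspace has three properties.

- (i) It is spanned by roots, since it is the lineality space of a root cone.
- (ii) The set $m+U_m$ meets $Q$. To see this, write $m$ as a convex combination, with positive weights, of points $q\in P\cap Q$. Then each $q-m$ lies in $U_m$.
- (iii) The space $U_m^\perp$ has a basis of sign vectors with disjoint supports, each inside one block. Indeed, by (i) it is defined by equations $y_i=\pm y_j$ and $y_i=0$ within blocks. Each class of coordinates linked by these equations is either forced to vanish or contributes one sign vector.

Since $T_0P$ is a root cone, it suffices to show that every root $\alpha\in T_0P$ lies in $\operatorname{cone}(\Phi\cap P)$. This follows from the next two steps.

**Step 1. A root $\alpha\in T_0P$ that is not in $P$ is a sum of unit vectors in $P$.**

If $\alpha$ is $u$ or $2u$ for a unit vector $u$, then $u\in P$ by (6). Otherwise $\alpha=u+v$ for orthogonal unit vectors $u,v$.

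Consider any inequality of $P$ that $\alpha$ violates. Since $0\in P$ and $\alpha\in T_0P$, we have $0<b_\omega<\omega\cdot\alpha\le2$. So $b_\omega=1$ and $\omega\cdot\alpha=2$. It follows that $m=\alpha/2$ lies in $P$ and that $\alpha\notin U_m$.

Hence some vector $\eta$ of the basis (iii) has $\eta\cdot m\neq0$. By (ii), the number $\eta\cdot m=(\eta\cdot u+\eta\cdot v)/2$ is an integer. So $\eta\cdot u=\eta\cdot v=\pm1$. The other basis vectors are orthogonal to $u$ and $v$, because the supports are disjoint. Thus $u-v\in U_m$. Applying (6) with $d=\pm(u-v)/2$ gives $u,v\in P$.

**Step 2. Every unit vector $u\in P$ lies in $\operatorname{cone}(\Phi\cap P)$.**

Let $J$ be the block of $u$. It is not of type A, because $u\in\operatorname{span}\Phi$. In type B, $u$ is itself a root. So let $J$ be of type C or D. Then every point of $Q$ has even coordinate sum on $J$.

Suppose that the supports of the basis (iii) of $U_u^\perp$ cover $J$. Adding the basis vectors supported in $J$ gives $\eta\in U_u^\perp$ with entries $\pm1$ on $J$ and $0$ elsewhere. This form is even on $Q$ and odd on $u+U_u$, which contradicts (ii). So some coordinate of $J$ is uncovered, and $U_u$ contains a unit vector $w$ of the block $J$.

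In type D we can choose $w\ne\pm u$. Indeed, if $u\in U_u$, then by (i) some root in $U_u$ is not orthogonal to $u$. That root is $\pm u+w'$ for a unit vector $w'\perp u$, and we use $w'\in U_u$ instead.

By (6), both $u+w$ and $u-w$ lie in $P$. Each is a root or zero, and $u$ is their average. ∎

**Proof of Theorem B.** Necessity is clear in both parts. For sufficiency, let $H$ be a convex extension of $f$ or $g$ as in the definition. Let $a,b$ be points of the discrete domain with $H(b)<H(a)<\infty$. We find an improving step from $a$.

By Lemmas 1(b) and 3, finitely many cells cover $[a,b]$. They are closed and convex, so one of them, say $C$, contains an initial segment $[a,z]$ with $z\ne a$. We may take $z$ as close to $a$ as we like. By convexity, $H(z)<H(a)$.

(a) For $z$ close enough to $a$, the face $S(z)$ from Lemma 1 contains $a$. Also $S(z)\subset C$, so $H$ is affine on $S(z)$. Some vertex $y$ of $S(z)$ therefore satisfies $f(y)\le H(z)<f(a)$. This vertex is a neighbour of $a$.

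(b) By Proposition 4, $z-a=\sum\mu_\alpha\alpha$ with $\mu_\alpha\ge0$, where the sum is over roots with $a+\alpha\in C$. Since $H$ is affine on $C$,
$$0>H(z)-H(a)=\sum\mu_\alpha\big(g(a+\alpha)-g(a)\big).$$
So $g(a+\alpha)<g(a)$ for some root $\alpha$. ∎
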